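\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rdim}{rdim}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fdiag}[1]{\langle #1\rangle}
\newcommand{\GWN}{\widehat{GW}_{\N}^{\bullet}(A,\sigma)}
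\newcommand{\GWZ}{\widehat{GW}_{\Z}^{\bullet}(A,\sigma)}
\newcommand{\GWt}{\widetilde{GW}^{\bullet}(A,\sigma)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The $\lambda$-ring of hermitian forms over an algebra with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Exterior powers of vector bundles obey two kinds of rules \cite{SGA6}. The formula for the
powers of a sum makes $K_0$ a pre-$\lambda$-ring. The formulas for the powers of a product
and for iterated powers make it a $\lambda$-ring (a \emph{special} $\lambda$-ring in the older
terminology). The latter are harder to prove, and they are what makes Adams operations
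multiplicative and compatible with composition.

For bilinear forms, they have been established in stages. The Grothendieck-Witt ring of a
field is a $\lambda$-ring because it is generated by forms of rank one (\cite{McG}, and
\cite[\S 1]{Tot} in any characteristic). Zibrowius \cite{Zib1,Zib2} treated symmetric
representations and symmetric bundles over a base field of characteristic not $2$. Fasel and
Haution \cite{FH} extended this to symmetric and skew-symmetric bundles over
$\Z[\frac12]$-schemes with an ample family of line bundles. The proofs for schemes go through
representations of orthogonal groups, and need $2$ to be invertible.

Garrel \cite{Gar1,Gar2} has brought these operations to hermitian forms. Let $(A,\sigma)$ be an
Azumaya algebra with involution over a field with involution $(K,\iota)$ of characteristic not
$2$. He considers the mixed Grothendieck-Witt ring
\[ \GWN=\bigoplus_{n\in\N}\ \bigoplus_{\eps\iota(\eps)=1}GW^\eps(A^{\otimes n},\sigma^{\otimes n}), \]
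its variant $\GWZ$ where $n\in\Z$, and, when $\iota=\Id$, its variant $\GWt$ where
$n\in\Z/2\Z$. The main theorem of \cite{Gar1} is that certain alternating powers $\Alt^d$ make
these rings pre-$\lambda$-rings. The $\lambda$-ring property is left open there, and the later
article \cite{Gar3} still works with the pre-$\lambda$-structure. The property does not follow
from the split case by extending scalars: the norm form of a quaternion division algebra, for
instance, becomes hyperbolic over every splitting field.

In this article we prove that the three rings are $\lambda$-rings, and we remove all the
hypotheses on the base. Our main result, Theorem \ref{thm_main}, holds for \emph{every Azumaya
algebra with involution over every scheme with involution}. We do not assume that $2$ is
invertible, that the involution of the base is unramified, or that the scheme satisfies any
finiteness condition. To our knowledge it is new even for $A=\mathcal{O}_X$, where it says that
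$GW(X)$ is a $\lambda$-ring for every scheme $X$. The same proof covers algebraic stacks, and
symmetric representations over any commutative ring (Example \ref{ex_bases}).

The idea is to avoid orthogonal and unitary groups altogether. An operation such as $\Lambda^d$
acts on forms because it is a polynomial functor identified with its own dual. Self-dual
polynomial functors over $\Z$ have a Grothendieck-Witt ring of their own, and any identity in
that ring specializes to all hermitian forms. In Section \ref{sec_pol} we compute it: it is the
ring of symmetric functions with coefficients in $GW(\Z)$ (Theorem \ref{thm_pol}). This is a
hermitian counterpart of the theorem of Harris, K\"ock and Taelman \cite[Thm.~8.5]{HKT} on $K_0$
of polynomial functors, which they use in the same way and which rests on the work of Serre
\cite{Ser}. As in \cite{FH}, the proof compares integral and rational representations. Here
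the rational ones are controlled by their weight spaces, which are mutually orthogonal, and no
division by $2$ is needed to come back to $\Z$.

Section \ref{sec_gw} constructs the mixed rings over a scheme, describing hermitian forms as
families of bilinear pairings over commutative rings. Section \ref{sec_lambda} applies
polynomial functors to those families and proves the main theorem.

In Section \ref{sec_higher} we extend the $\lambda$-ring structure to the higher
Grothendieck-Witt groups of $(A,\sigma)$ and its tensor powers, over any commutative ring with
involution (Theorem \ref{thm_higher}). For operations on higher groups when $A$ is trivial and
$2$ is invertible, see \cite{FH} and \cite{Zan}. We do not treat the higher groups of
non-affine schemes.

The last section returns to fields of characteristic not $2$, and determines all the Adams
operations of $\GWt$. They are periodic of period $4$, and the odd ones are the identity.

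\section*{Preliminaries and conventions}

\subsubsection*{$\lambda$-rings}

A pre-$\lambda$-ring is a commutative ring $R$ with maps $\lambda^d:R\to R$ such that
$\lambda^0=1$, $\lambda^1=\Id$, and $\lambda_t=\sum\lambda^dt^d$ is a group morphism
$R\to\Lambda(R)=1+tR[[t]]$. It is a $\lambda$-ring if $\lambda_t(1)=1+t$ and, for all $a,b\geq1$,
\begin{align}
\lambda^a(xy)&=P_a(\lambda^1x,\dots,\lambda^ax;\lambda^1y,\dots,\lambda^ay),\label{eq_prod}\\
\lambda^a(\lambda^bx)&=P_{a,b}(\lambda^1x,\dots,\lambda^{ab}x).\label{eq_comp}
\end{align}
Here $P_a$ (resp.\ $P_{a,b}$) expresses the $a$th elementary symmetric function of the products
$z_iw_j$ (resp.\ $z_{i_1}\cdots z_{i_b}$ with $i_1<\dots<i_b$) in terms of the elementary
symmetric functions of the $z_i$ and of the $w_j$. If $R$ is graded by a commutative monoid, we
call the structure graded when $\lambda^d(R_\gamma)\subseteq R_{d\gamma}$.

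When $\lambda_t(1)=1+t$, it suffices to check (\ref{eq_prod}) and (\ref{eq_comp}) on additive
generators. Indeed, $\Lambda(R)$ is a $\lambda$-ring \cite[Exp.~V]{SGA6}, and (\ref{eq_prod})
says that $\lambda_t$ is multiplicative, which is a biadditive condition. Once it holds,
(\ref{eq_comp}) says that two group morphisms $R\to\Lambda(\Lambda(R))$ agree.

The Adams operations are defined by
$t\lambda_t'(x)/\lambda_t(x)=\sum_{k\geq1}(-1)^{k-1}\psi^k(x)t^k$. In a $\lambda$-ring they are
ring endomorphisms, and $\psi^k\psi^l=\psi^{kl}$.

\subsubsection*{Grothendieck-Witt groups}

Let $\cE$ be an exact category with duality $*$. A space in $\cE$ is an object with a
nondegenerate symmetric form. A Lagrangian of a space $V$ is a subobject $L$ such that
$0\to L\to V\to L^*\to0$ is exact. For instance, $L$ is a Lagrangian of the hyperbolic space
$H(L)$, and the diagonal is a Lagrangian of $V\perp\fdiag{-1}V$. The group $GW(\cE)$ is the
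Grothendieck group of the monoid of spaces, modulo the relations $[V]=[H(L)]$ for $L$ a
Lagrangian of $V$. We use the following facts from \cite[\S 2]{Sch1}, none of which requires $2$
to be invertible.
\begin{itemize}
\item The construction $H$ induces a group morphism $K_0(\cE)\to GW(\cE)$.
\item If $N\subseteq N^\perp\subseteq V$ are admissible inclusions, then
$[V]=[N^\perp/N]+[H(N)]$.
\item If all exact sequences in $\cE$ split, the relations $[V]=[H(L)]$ already hold in the
Grothendieck group of the monoid of spaces.
\end{itemize}
By the last point, over a field our groups are those of \cite{Gar1}.

\subsubsection*{Schemes with involution}

We fix a scheme $X$ and an automorphism $\iota$ with $\iota^2=\Id$. Let $U(X,\iota)$ be the group
of global units $\eps$ such that $\eps\cdot\iota^*(\eps)=1$.

A \emph{chart} is an affine scheme $Z$ with an \'etale morphism $p:Z\to X$. If $V$ is a
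quasi-coherent sheaf on $X$, we set $V_Z=\Gamma(Z,p^*V)$. We write $Z^*$ for the same scheme $Z$
with the morphism $\iota\circ p$. Thus $V_Z$ and $V_{Z^*}=(\iota^*V)_Z$ are modules over the same
ring $\mathcal{O}(Z)$, and on charts sesquilinear maps become bilinear.

For a commutative ring $R$, the category of finitely generated projective $R$-modules is denoted
$\proj(R)$. We write $V^\vee$ for the dual of a module and $b^t$ for the transpose of a pairing.

\subsubsection*{Algebras with involution and hermitian forms}

An Azumaya algebra with involution $(A,\sigma)$ over $(X,\iota)$ is an Azumaya
$\mathcal{O}_X$-algebra $A$ with an anti-isomorphism $\sigma:\iota^*A\to A$ such that
$\sigma\circ\iota^*\sigma=\Id$. Its modules are right modules, assumed finite locally free over
$\mathcal{O}_X$. For $\eps\in U(X,\iota)$, an $\eps$-hermitian form on a module $V$ is a
compatible family of nondegenerate pairings $h:V_{Z^*}\times V_Z\to A_Z$ such that
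\[ h(xa,yb)=\sigma(a)h(x,y)b,\qquad \sigma(h(y,x))=\eps_Z\,h(x,y). \]
These are the spaces of an exact category with duality, whose Grothendieck-Witt group is denoted
$GW^\eps(A,\sigma)$.

For $n<0$ we set $A^{\otimes n}=(A^{op})^{\otimes|n|}$. The conjugate algebra $\iota^*A$ used in
\cite{Gar1} is identified with $A^{op}$ by $\sigma$.

\section{Polynomial functors with symmetric forms}\label{sec_pol}

This section takes place over $\Z$, and involves neither $X$ nor $A$. We fix $r\geq1$ and
$\bd=(d_1,\dots,d_r)\in\N^r$.

\subsection{Strict polynomial functors}

\begin{defi}
A strict polynomial functor of degree $\bd$ is a family of functors $F:\proj(R)^r\to\proj(R)$,
one for each commutative ring $R$, with transitive natural isomorphisms
$F(V)\otimes_RR'\simeq F(V\otimes_RR')$, such that
\[ F(c_1\Id,\dots,c_r\Id)=c_1^{d_1}\cdots c_r^{d_r}\Id\qquad(c_k\in R). \]
Morphisms are natural transformations compatible with base change. We write $\Pol_\bd$ for the
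resulting category, in which a sequence is exact if all its values are.
\end{defi}

Choose an integer $m\geq\max(1,d_1,\dots,d_r)$, and let $S=\bigotimes_k\Gamma^{d_k}(M_m(\Z))$ be
the tensor product of the corresponding Schur algebras. An $S$-\emph{lattice} is an $S$-module
which is free of finite rank over $\Z$; the ring $S$ is one. Evaluation
\[ F\longmapsto F(\Z^m,\dots,\Z^m) \]
is an exact equivalence between $\Pol_\bd$ and the category of $S$-lattices. For $r=1$, see
\cite{Krau} and \cite[\S 8]{HKT}. The proof views $F$ as a linear functor on the category with
morphism groups $\Gamma^d\Hom(\Z^a,\Z^b)$, in which the identity of every object is a finite sum
of morphisms factoring through $\Z^m$. That property passes to tensor products of linear
categories, which gives the case of several variables.

Every $S$-module is the direct sum of its weight spaces $M_\mu$ for the diagonal matrices, where
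$\mu\in(\N^m)^r$. The character of a lattice is $\ch(M)=\sum_\mu\operatorname{rk}(M_\mu)z^\mu$, and
likewise for a finite-dimensional module over $S_k=S\otimes k$, where $k$ is a field. It lies in
the group $\Sigma_\bd$ of integral polynomials in $r$ sets of $m$ variables which are symmetric in
each set and homogeneous of multidegree $\bd$. Call a functor \emph{elementary} if it is a tensor
product of functors $V\mapsto\Lambda^a(V_k)$. The characters of the elementary functors of degree
$\bd$ are the monomials in the elementary symmetric polynomials, so they form a basis of
$\Sigma_\bd$.

We need two classical facts on polynomial representations of $GL_m^r$, for which we refer to
\cite{Gre} and \cite[Th.~4]{Ser}.
\begin{itemize}
\item[(R1)] For any field $k$, the character is injective on the Grothendieck group of
finite-dimensional $S_k$-modules.
\item[(R2)] The algebra $S_\Q$ is semisimple. Its simple modules $D_\nu$ have endomorphism ring
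$\Q$ and embed in $\bigotimes_k(\Q^m)^{\otimes d_k}$. They are indexed by their highest weight
$\nu$ for the lexicographic order, and $\dim(D_\nu)_\nu=1$.
\end{itemize}

The next lemma is due to Serre \cite{Ser} for group schemes, and is in \cite{HKT} for $r=1$. We
recall the argument.

\begin{lem}\label{lem_k0}
Two $S$-lattices with the same character have the same class in $K_0(\Pol_\bd)$.
\end{lem}

\begin{proof}
Every finitely generated $S$-module is the quotient of a lattice by a lattice. By the resolution
theorem, we may therefore work in the Grothendieck group $G_0(S)$ of all such modules. By (R1) and
(R2) the two lattices are isomorphic over $\Q$, so one embeds in the other with finite cokernel.
It is then enough to show that a finite $S$-module $T$ killed by a prime $p$ has class $0$.

Write $\ch(T)=\sum a_i\ch(E_i)$ with $a_i\in\Z$ and $E_i$ elementary. By (R1) over
$\mathbb{F}_p$, we have $[T]=\sum a_i[E_i/pE_i]$. In $G_0(S)$, each $[E_i/pE_i]=[E_i]-[pE_i]$
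vanishes.
\end{proof}

\subsection{Symmetric forms}

\begin{defi}
A symmetric form $q$ on $F\in\Pol_\bd$ assigns to each $r$-tuple $b$ of bilinear pairings
$b_k:V'_k\times V_k\to R$ a bilinear pairing
\[ q(b):F(V')\times F(V)\to R. \]
We require that $q$ commute with base change and with pullback along linear maps on either side,
that $q(b^t)=q(b)^t$, and that $q(b)$ be perfect when the $b_k$ are.
\end{defi}

Every pairing is a pullback of an evaluation pairing $V^\vee\times V\to R$. So $q$ is the same
thing as a symmetric isomorphism $F\simeq F^\sharp$, for the exact duality
$F^\sharp(V)=F(V^\vee)^\vee$ on $\Pol_\bd$. This defines the group $GW(\Pol_\bd)$. Pulling back
along homotheties gives
\begin{equation}\label{eq_homog}
q(c_1b_1,\dots,c_rb_r)=c_1^{d_1}\cdots c_r^{d_r}\,q(b).
\end{equation}

\begin{ex}
The functor $\Lambda^d$ carries the symmetric form
\begin{equation}\label{eq_det}
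q(b)(x_1\wedge\dots\wedge x_d,\,y_1\wedge\dots\wedge y_d)=\det(b(x_s,y_t))_{s,t}.
\end{equation}
Tensor products and composites of functors with symmetric forms inherit symmetric forms. In
particular $\bigoplus_{\bd\in\N^r}GW(\Pol_\bd)$ is a commutative ring. Its component of degree $0$
is the Grothendieck-Witt ring $GW(\Z)$ of unimodular symmetric bilinear forms over $\Z$.
\end{ex}

Transposition of matrices induces an anti-automorphism $s\mapsto s^t$ of $S$. If $F$ corresponds
to the lattice $M$, then $F^\sharp$ corresponds to $M^\vee$, with $S$ acting through this
anti-automorphism. In particular $\ch(F^\sharp)=\ch(F)$. Symmetric forms on $F$ correspond to
unimodular symmetric bilinear forms on $M$ which are \emph{contravariant}, meaning that
$(sx,y)=(x,s^ty)$. The form on $M$ is $q(b)$, where each $b_k$ is the standard scalar product of
$\Z^m$.

Since transposition fixes diagonal matrices, distinct weight spaces are orthogonal for a
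contravariant form. Each $M_\mu$ is therefore unimodular.

\begin{lem}\label{lem_lagr}
Let $M$ be an $S$-lattice with a unimodular contravariant symmetric form. If every
$M_\mu\otimes\Q$ is hyperbolic, then $M$ has a Lagrangian in the category of $S$-lattices.
\end{lem}

\begin{proof}
The standard form on $\bigotimes_k(\Q^m)^{\otimes d_k}$ is contravariant and positive definite. By
(R2), it restricts to a nondegenerate contravariant symmetric form on each $D_\nu$. Each $D_\nu$
is thus self-dual, and Schur's lemma gives an orthogonal decomposition
\[ M_\Q\simeq\bigoplus_\nu D_\nu\otimes\varphi_\nu, \]
where the $\varphi_\nu$ are nondegenerate symmetric bilinear spaces over $\Q$.

Suppose that some $\varphi_\nu$ is not hyperbolic, and take the largest such $\nu$. The summands
of larger index have hyperbolic weight spaces, and those of smaller index do not contain the
weight $\nu$. So $M_\nu\otimes\Q$ is Witt-equivalent to $(D_\nu)_\nu\otimes\varphi_\nu$, which is
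similar to $\varphi_\nu$. This contradicts the hypothesis.

Each $\varphi_\nu$ therefore has a Lagrangian $\ell_\nu$, and $L_\Q=\bigoplus D_\nu\otimes\ell_\nu$
is a submodule of $M_\Q$ equal to its orthogonal. Set $L=L_\Q\cap M$. As $M/L$ is torsion-free, the
map $M\simeq M^\vee\to L^\vee$ is surjective. Its kernel is $L_\Q^\perp\cap M=L$.
\end{proof}

\subsection{The character of a form}

For a space $M$ in the category of $S$-lattices, we set
\[ \Ch(M)=\sum_\mu[M_\mu]\,z^\mu,\qquad [M_\mu]\in GW(\Z). \]
Permutation matrices are orthogonal, so they act on $M$ by isometries, and
$\Ch(M)\in GW(\Z)\otimes\Sigma_\bd$. Taking a weight space is exact and commutes with duality, so
$\Ch$ is defined on $GW(\Pol_\bd)$. It is multiplicative for tensor products, the same large $m$
being used for all the degrees involved.

\begin{thm}\label{thm_pol}
The map $\Ch:GW(\Pol_\bd)\to GW(\Z)\otimes\Sigma_\bd$ is an isomorphism. Consequently
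$\bigoplus_\bd GW(\Pol_\bd)$ is the polynomial ring over $GW(\Z)$ on the classes of the functors
$\Lambda^a(V_k)$, for $a\geq1$ and $1\leq k\leq r$.
\end{thm}

\begin{proof}
Let $x=[M]-[N]$ be in the kernel. Then $M_\mu$ and $N_\mu$ are isometric over $\Q$ for all $\mu$.
By Lemma \ref{lem_lagr}, the space $M\perp\fdiag{-1}N$ has a Lagrangian $L$. Hence
\[ x=[M\perp\fdiag{-1}N]-[N\perp\fdiag{-1}N]=[H(L)]-[H(N)]. \]
Moreover $2\ch(L)=\ch(L)+\ch(L^\sharp)=\ch(M)+\ch(N)=2\ch(N)$. By Lemma \ref{lem_k0}, $L$ and $N$
have the same class in $K_0$, so $x=0$.

If a space has an orthonormal basis of weight vectors, then $\Ch=1\otimes\ch$ for that space. This
property holds for the functors $V\mapsto V_k$. It is inherited by tensor products, and by exterior
powers thanks to (\ref{eq_det}). In particular the elementary functors are sent to a
$GW(\Z)$-basis of $GW(\Z)\otimes\Sigma_\bd$. This proves surjectivity and the last assertion.
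\end{proof}

\begin{coro}\label{cor_univ}
In $GW(\Pol_{(a,a)})$ and $GW(\Pol_{ab})$ respectively, we have
\begin{align*}
[\Lambda^a(V_1\otimes V_2)]&=P_a([\Lambda^1V_1],\dots,[\Lambda^aV_1];[\Lambda^1V_2],\dots,[\Lambda^aV_2]),\\
[\Lambda^a\circ\Lambda^b]&=P_{a,b}([\Lambda^1],\dots,[\Lambda^{ab}]).
\end{align*}
\end{coro}

\begin{proof}
As we just saw, $\Ch=1\otimes\ch$ for all the functors involved. The ordinary characters of the
two sides agree by definition of $P_a$ and $P_{a,b}$, and $\Ch$ is injective.
\end{proof}

\section{Mixed Grothendieck-Witt rings}\label{sec_gw}

Polynomial functors act on modules and pairings over commutative rings. We now present hermitian
forms over all the $A^{\otimes n}$ as compatible families of such data.

\subsection{Bundles over a base}

\begin{defi}
A base is a small category $I$ together with:
\begin{itemize}
\item a functor $i\mapsto R_i$ from $I$ to commutative rings;
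\item a functor $*:I\to I$ such that $*\circ*=\Id$ and $R\circ*=R$;
\item a set of \emph{homotheties}, that is, of triples $(i,\alpha,c)$ where $\alpha$ is an
automorphism of $i$ acting trivially on $R_i$ and $c\in R_i^\times$. This set may be empty, and
must be stable under $(i,\alpha,c)\mapsto(i^*,\alpha^*,c^{-1})$.
\end{itemize}
A bundle $V$ over $I$ is a family $V_i\in\proj(R_i)$, with transitive isomorphisms
$V_i\otimes_{R_i}R_j\simeq V_j$ for the arrows $i\to j$. It has weight $n\in\Z$ if $\alpha$ acts on
$V_i$ by $c^n$ for every homothety $(i,\alpha,c)$.
\end{defi}

The bundles of weight $n$ form an exact category $\cV_n(I)$, exactness being tested at each $i$.
It is stable under the duality $(V^*)_i=(V_{i^*})^\vee$. Let $U(I)$ be the group of compatible
families of units $\eps_i\in R_i^\times$ with $\eps_i\eps_{i^*}=1$. An $\eps$-hermitian form on $V$
is a compatible family of perfect bilinear pairings
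\begin{equation}\label{eq_herm}
h_i:V_{i^*}\times V_i\to R_i\qquad\text{such that}\qquad h_{i^*}=\eps_i\,h_i^t.
\end{equation}
Such forms are the spaces for the above duality, with the biduality isomorphism twisted by
$\eps$. We set
\[ \widehat{GW}(I)=\bigoplus_{(n,\eps)\in\Z\times U(I)}GW^\eps(\cV_n(I)). \]
The tensor product $(V\otimes W)_i=V_i\otimes_{R_i}W_i$ adds weights and multiplies signs. If $L$
is a Lagrangian of $V$, then $L\otimes W$ is a Lagrangian of both $V\otimes W$ and
$H(L)\otimes W$. So $\widehat{GW}(I)$ is a commutative $(\Z\times U(I))$-graded ring.

\begin{ex}\label{ex_bases}
In the following cases there are no homotheties.
\begin{enumerate}
\item For the opposite of the category of charts of $X$, with $Z\mapsto Z^*$, we get vector
bundles and hermitian forms over $(X,\iota)$.
\item For the opposite of the category of affine schemes smooth over an algebraic stack, with
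$*=\Id$, we get vector bundles and bilinear forms on the stack.
\item Let $G$ be an affine group scheme over a commutative ring $k$. Take as objects the algebras
$k[G]^{\otimes a}$ for $a\geq0$, as arrows $R\to R'$ the pairs consisting of a $k$-algebra morphism
and an element of $G(R')$, and $*=\Id$. We get the representations of $G$ in $\proj(k)$ and their
invariant forms.
\end{enumerate}
Here and below, an essentially small category is replaced by a small equivalent subcategory stable
under $*$.
\end{ex}

\subsection{Splittings of an algebra with involution}

What follows is the usual dictionary between Azumaya modules and twisted sheaves (see
\cite[Ch.~1]{Cal}), to which we add the involution.

\begin{defi}
A splitting of $(A,\sigma)$ is a tuple $j=(Z,E,E',\beta)$. Here $Z$ is a chart, with ring
$R_j=\mathcal{O}(Z)$; the modules $E,E'\in\proj(R_j)$ are given with isomorphisms
$A_Z\simeq\End(E)$ and $A_{Z^*}\simeq\End(E')$; and $\beta:E'\times E\to R_j$ is a perfect pairing
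such that $\beta(ae',e)=\beta(e',\sigma(a)e)$.
\end{defi}

The pair $(E',\beta)$ is determined by $E$ up to unique isomorphism: it is $E^\vee$, with the
action given by $\sigma$. The splittings form a base $I_A$. An arrow $j\to j_1$ is an $X$-morphism
$Z_1\to Z$, together with an isomorphism from the pullback of $(E,E',\beta)$ to
$(E_1,E_1',\beta_1)$. The involution is $j^*=(Z^*,E',E,\beta^t)$. For each $c\in R_j^\times$ there
is one homothety $(j,\alpha,c)$, where $\alpha$ acts by $c$ on $E$ and by $c^{-1}$ on $E'$.

For $n<0$, we let $E^{\otimes n}=(E^\vee)^{\otimes|n|}$, and $\beta^{\otimes n}$ is the
corresponding power of the inverse pairing $E'^\vee\times E^\vee\to R_j$. For all $n\in\Z$, we then
get a splitting of $(A^{\otimes n},\sigma^{\otimes n})$.

\begin{prop}\label{prop_split}
We have $U(I_A)=U(X,\iota)$. For all $n\in\Z$ and $\eps\in U(X,\iota)$, the formulas
\[ V_j=V_Z\otimes_{A_Z^{\otimes n}}E^{\otimes n},\qquad
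h_j(x\otimes e',y\otimes e)=\beta^{\otimes n}(e',h(x,y)e) \]
define an equivalence of exact categories with duality between $A^{\otimes n}$-modules and
$\cV_n(I_A)$. In particular $GW^\eps(A^{\otimes n},\sigma^{\otimes n})=GW^\eps(\cV_n(I_A))$.
\end{prop}

\begin{proof}
Splittings exist \'etale-locally on $X$. Two splittings over the same chart differ by a line
bundle, so they are locally isomorphic, and an isomorphism between them is unique up to a
homothety. The first assertion follows by descent.

By Morita theory, $V_Z\mapsto V_j$ is an exact equivalence, whose inverse is the tensor product
with $(E^{\otimes n})^\vee$. If $W$ is a bundle of weight $n$, homotheties act trivially on the
$A_Z^{\otimes n}$-modules $W_j\otimes(E^{\otimes n})^\vee$. These modules are thus canonically
independent of the splitting, and descend to an $A^{\otimes n}$-module on $X$. This gives a
quasi-inverse to $V\mapsto(V_j)_j$.

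For the duality we write the case $n=1$, the others being identical. The dual $V^*_Z$ consists of
the maps $f:V_{Z^*}\to A_Z$ with $f(xa)=\sigma(a)f(x)$. The natural map
\[ (V^*)_j\to(V_{j^*})^\vee,\qquad f\otimes e\mapsto\big(x\otimes e'\mapsto\beta(e',f(x)e)\big) \]
is bijective when $V_{Z^*}=A_{Z^*}$, because $\beta$ is perfect. It is therefore bijective for all
finitely generated projective modules. Finally
\[ h_{j^*}(y\otimes e,x\otimes e')=\beta(h(y,x)e',e)=\beta\big(e',\sigma(h(y,x))e\big), \]
so $h$ is $\eps$-hermitian exactly when the $h_j$ satisfy (\ref{eq_herm}).
\end{proof}

\subsection{The three mixed rings}

We define
\[ \GWZ=\widehat{GW}(I_A)=\bigoplus_{(n,\eps)\in\Z\times U(X,\iota)}GW^\eps(A^{\otimes n},\sigma^{\otimes n}), \]
and $\GWN$ is the subring where $n\geq0$. For degrees of the same sign, the product is the tensor
product of hermitian modules. For degrees of opposite signs, factors $A$ and $A^{op}$ cancel
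through the bimodule $E\otimes E^\vee=A_Z$. On this bimodule, $\beta\otimes\beta^{\otimes-1}$ is the
involution trace form
\[ T_\sigma(x,y)=\Trd_A(\sigma(x)y), \]
as one checks on decomposable tensors. Over a field, we thus recover the rings of
\cite[\S 2]{Gar1}.

Suppose now that $\iota=\Id$. Let $|A|_\sigma$ be $A$ with the left action
$(a\otimes b)x=ax\sigma(b)$ of $A^{\otimes2}$. The modules
\[ u_j=\Hom_{A_Z^{\otimes2}}(E^{\otimes2},|A_Z|_\sigma) \]
form a bundle $u$ of rank $1$ and weight $-2$. It has a unique $1$-hermitian form whose product
with $\beta^{\otimes2}$ is $T_\sigma$, under the identification
$u_j\otimes E^{\otimes2}=|A_Z|_\sigma$. Like every form of rank one, $u$ is invertible in $\GWZ$.
Multiplication by $u$ is the transfer along the Morita equivalence $(|A|_\sigma,T_\sigma)$ from
$(A^{\otimes2},\sigma^{\otimes2})$ to $(\mathcal{O}_X,\Id)$. We set
\[ \GWt=\GWZ/(u-1)=\bigoplus_{\eps^2=1}\big(GW^\eps(X)\oplus GW^\eps(A,\sigma)\big). \]
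Over a field this is again the ring of \cite{Gar1}, whose product is defined by that same
transfer.

\section{$\lambda$-operations on hermitian forms}\label{sec_lambda}

\subsection{Evaluation of polynomial functors}

Let $I$ be a base. For $1\leq k\leq r$, let $(V^k,h^k)$ be an $\eps_k$-hermitian bundle of weight
$n_k$. Write $V_i$ and $h_i$ for the $r$-tuples $(V^k_i)_k$ and $(h^k_i)_k$. If $F\in\Pol_\bd$, the
modules $F(V_i)$ form a bundle $F(V)$ of weight $n=\sum d_kn_k$. If $q$ is a symmetric form on $F$,
the pairings $q(h_i)$ are perfect. By (\ref{eq_homog}) and the rule $q(b^t)=q(b)^t$, they define an
$\eps$-hermitian form $q(h)$ on $F(V)$, where $\eps=\prod\eps_k^{d_k}$.

\begin{prop}\label{prop_eval}
The assignment $(F,q)\mapsto(F(V),q(h))$ defines a ring morphism
\[ \bigoplus_{\bd\in\N^r}GW(\Pol_\bd)\to\widehat{GW}(I). \]
\end{prop}

\begin{proof}
It preserves isometries, orthogonal sums and tensor products. Let $L$ be a Lagrangian of $(F,q)$.
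Evaluating at $V_i$, and using $h_i$ to identify $V_i^\vee$ with $V_{i^*}$, we get an exact
sequence
\[ 0\to L(V_i)\to F(V_i)\to L(V_{i^*})^\vee\to0 \]
whose last map is induced by $q(h_i)$. So $L(V)$ is a Lagrangian of $F(V)$. The same holds with
$H(L)$ in place of $F$, so $F$ and $H(L)$ have the same image.
\end{proof}

\subsection{Exterior powers}

In particular, formula (\ref{eq_det}) defines the exterior powers $\Lambda^d(V,h)$ of a hermitian
bundle. To see that they pass to Grothendieck-Witt groups, we adapt the filtration argument of
\cite[\S 2]{Zib1}.

\begin{prop}\label{prop_pre}
There is a unique graded pre-$\lambda$-ring structure on $\widehat{GW}(I)$ such that
$\lambda^d[V,h]=[\Lambda^d(V,h)]$.
\end{prop}

\begin{proof}
The wedge product gives isometries
\begin{equation}\label{eq_sum}
\bigoplus_{p+p'=d}\Lambda^pV\otimes\Lambda^{p'}W\simeq\Lambda^d(V\perp W),
\end{equation}
the sum being orthogonal. So in each degree $(n,\eps)$, the series $\lambda_t$ defines a morphism
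on the Grothendieck group of the monoid of spaces. We show that if $L$ is a Lagrangian of $V$, then
$[\Lambda^dV]$ depends only on $L$ and $\eps$. This will give $\lambda_t(V)=\lambda_t(H(L))$.

Identify $Q=V/L$ with $L^*$ by means of $h$. The pairings $L_{i^*}\times Q_i\to R_i$ and
$Q_{i^*}\times L_i\to R_i$ induced by $h_i$ are perfect, and depend only on $L$ and $\eps$. Let
$\Fil^p$ be the image of $\Lambda^pL\otimes\Lambda^{d-p}V$ in $\Lambda^dV$. This is a decreasing
filtration by subbundles, with quotients
\[ \gr^p=\Lambda^pL\otimes\Lambda^{d-p}Q. \]
In the determinant (\ref{eq_det}), suppose that the first $p$ of the $x_s$ and the first $p'$ of
the $y_t$ lie in $L$. The matrix then has a zero block of size $p\times p'$. If $p+p'>d$, the
determinant vanishes. If $p+p'=d$, it is $(-1)^{pp'}$ times the product of two determinants, which
involve only the pairings between $L$ and $Q$. Thus $\gr^p$ and $\gr^{d-p}$ are perfectly paired,
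in a way that depends only on $L$ and $\eps$, and $(\Fil^p)^\perp=\Fil^{d-p+1}$.

Applying the formula $[W]=[N^\perp/N]+[H(N)]$ to $N=\Fil^{\lfloor d/2\rfloor+1}$, we obtain
\[ [\Lambda^dV]=[\gr^{d/2}]+\sum_{p>d/2}[H(\gr^p)], \]
where the first term is omitted if $d$ is odd. This proves the claim. So $\lambda_t$ is a group
morphism on each homogeneous component, and it extends uniquely to their direct sum.
\end{proof}

\subsection{The $\lambda$-ring structures}

\begin{thm}\label{thm_base}
For every base $I$, the ring $\widehat{GW}(I)$ is a graded $\lambda$-ring.
\end{thm}

\begin{proof}
Clearly $\lambda_t(1)=1+t$. Let $x$ and $y$ be the classes of two hermitian bundles, of arbitrary
weights and signs. The morphisms of Proposition \ref{prop_eval}, for $r=2$ and $r=1$, send the
identities of Corollary \ref{cor_univ} to (\ref{eq_prod}) and (\ref{eq_comp}). Such classes generate
$\widehat{GW}(I)$ additively, so the identities hold for all elements.
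\end{proof}

The component of degree $(0,1)$ is a $\lambda$-subring. By Example \ref{ex_bases}, the
Grothendieck-Witt ring of any scheme or algebraic stack is therefore a $\lambda$-ring, and so is the
symmetric representation ring of any affine group scheme over a commutative ring. For the base
$I_A$, we get our main result.

\begin{thm}\label{thm_main}
Let $(A,\sigma)$ be an Azumaya algebra with involution over an arbitrary scheme with involution
$(X,\iota)$.
\begin{enumerate}
\item Exterior powers make $\GWN$ and $\GWZ$ graded $\lambda$-rings, and likewise $\GWt$ when
$\iota=\Id$.
\item Hermitian Morita equivalences induce isomorphisms of $\lambda$-rings.
\item In the setting of \cite{Gar1}, the operations $\lambda^d$ are those defined by the
alternating powers $\Alt^d$. In particular, the three pre-$\lambda$-rings of that article are
$\lambda$-rings.
\end{enumerate}
\end{thm}

\begin{proof}
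(1) The case of $\GWZ$ is Theorem \ref{thm_base}, and $\GWN$ is a subring stable under the
$\lambda^d$. Suppose that $\iota=\Id$. As $u$ has rank one, $\lambda^d(ux)=u^d\lambda^d(x)$ for all
$x$. Hence $\lambda_t((u-1)x)\equiv1$ modulo $(u-1)$. The operations therefore descend to $\GWt$,
together with their identities.

(2) Let $(P,g)$ be an equivalence of sign $\delta$ from $(B,\tau)$ to $(A,\sigma)$: this is a
$\delta$-hermitian $A$-module with an isomorphism $B\simeq\End_A(P)$, under which $\tau$ is the
adjoint involution. The transfer of a hermitian module $(V,h)$ over $B^{\otimes n}$ is
$V\otimes_{B^{\otimes n}}P^{\otimes n}$, with the form
$(x\otimes p',y\otimes p)\mapsto g^{\otimes n}(p',h(x,y)p)$; for $n<0$ one uses the dual
equivalence. Transfer is bijective from degree $(n,\eps)$ to degree $(n,\delta^n\eps)$.

For a splitting $j$ of $(A,\sigma)$, the tuple $j_P=(Z,P_j,P_{j^*},g_j)$ is a splitting of
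$(B,\tau)$. By the formulas of Proposition \ref{prop_split}, the pairing at $j$ of the transferred
form is exactly $h_{j_P}$. Transfer thus commutes with tensor products and exterior powers.

When $\iota=\Id$, it also preserves $u$. To see this, consider the standard isomorphism
\cite[\S 5.A]{BOI}
\[ P^{\otimes2}\otimes_{A^{\otimes2}}|A|_\sigma\to|B|_\tau,\qquad
(p_1\otimes p_2)\otimes1\mapsto p_1\,g(p_2,-). \]
It is an isometry: on the elements given by $(p_1,p_2)$ and $(p_1',p_2')$, both forms take the
value $\Trd_A\big(g(p_1,p_1')\,\sigma(g(p_2,p_2'))\big)$.

(3) Let $(V,h)$ be a hermitian module over $A^{\otimes n}$. In \cite[\S 3]{Gar1}, the group
$\mathfrak{S}_d$ acts on $V^{\otimes d}$ through the Goldman element of $\End_{A^{\otimes n}}(V)$.
With $s_d=\sum\operatorname{sgn}(\pi)\pi$, the definitions are
\[ \Alt^d(V)=s_dV^{\otimes d},\qquad\Alt^d(h)(s_dx,s_dy)=h^{\otimes d}(x,s_dy). \]
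At a splitting $j$, the endomorphism algebra becomes $\End(V_j)$, whose Goldman element is the
switch of $V_j\otimes V_j$ \cite[\S 3.A]{BOI}. So $\mathfrak{S}_d$ acts on
$(V^{\otimes d})_j=V_j^{\otimes d}$ by permuting the factors, and
$x_1\wedge\dots\wedge x_d\mapsto s_d(x_1\otimes\dots\otimes x_d)$ is a natural isomorphism
$\Lambda^d(V_j)\simeq\Alt^d(V)_j$. Under it, $\Alt^d(h)_j$ is the determinant (\ref{eq_det}).
\end{proof}

\begin{rem}
Over a field of characteristic not $2$, Witt cancellation holds. After moving the negative terms
to the other side, (\ref{eq_prod}) and (\ref{eq_comp}) are then isometries of hermitian forms. So
they also hold in the semirings of \cite{Gar1}.
\end{rem}

\begin{rem}
By Theorem \ref{thm_pol} and Proposition \ref{prop_eval}, the operation defined by any self-dual
polynomial functor $(F,q)$ is a universal polynomial in the $\lambda^d$. Its coefficients lie in
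$GW(\Z)=\Z\oplus\Z\fdiag{-1}$, and are read off from $\Ch(F,q)$.

No nonzero polynomial of this kind vanishes on all hermitian forms. Indeed, let $K$ be the ring of
continuous complex functions on $Y=(\mathbb{CP}^N)^m$, with complex conjugation. Splitting forms into
positive and negative definite parts gives $GW(K,\iota)=GW(\Z)\otimes K^0_{top}(Y)$, and
$K^0_{top}(Y)=\Z[z_1,\dots,z_m]/((z_i-1)^{N+1})$. The positive definite form $z_1+\dots+z_m$ then
detects any given nonzero polynomial, for $m$ and $N$ large.
\end{rem}

\section{Higher Grothendieck-Witt groups}\label{sec_higher}

In this section $X=\Spec(K)$, where $K$ is any commutative ring with involution. We pass from local
systems to homotopy groups, following the method used by Kratzer \cite{Krat} and Hiller \cite{Hil}
in algebraic $K$-theory. Local systems form a category which is not split exact, so we need
Theorem \ref{thm_base} for more general bases than $I_A$.

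\subsection{Local systems of hermitian forms}

Let $\Gamma=\Z\times U(X,\iota)$. For $\gamma=(n,\eps)\in\Gamma$, let $\cM_\gamma$ be the groupoid
of $\eps$-hermitian modules over $(A^{\otimes n},\sigma^{\otimes n})$. It is symmetric monoidal
under $\perp$, and we use the same notation for its classifying space. Its group completion is the
infinite loop space of a connective spectrum $\bG_\gamma$, and the higher Grothendieck-Witt groups
are
\[ GW_m^\eps(A^{\otimes n},\sigma^{\otimes n})=\pi_m\bG_\gamma. \]
Through Proposition \ref{prop_split}, the tensor product of bundles makes the groupoid of finitely
supported families in the $\cM_\gamma$ symmetric bimonoidal. Hence $\bG=\bigvee_\gamma\bG_\gamma$ is
a commutative ring spectrum, and the group completion map is coherently multiplicative
\cite{EM,GGN}. For a finite CW-complex $Y$, we get a commutative ring
\[ \bG(Y)=\bigoplus_{\gamma\in\Gamma}\bG_\gamma(Y),\qquad\bG_\gamma(Y)=[Y,\Omega^\infty\bG_\gamma]. \]
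For a point it is $\GWZ$, and $\bG(S^m)=\pi_0\bG\oplus\pi_m\bG$.

Let $\Pi$ be the fundamental groupoid of $Y$. Then $I_A\times\Pi$ is a base, with the rings,
involution and homotheties coming from $I_A$. Its hermitian bundles of degree $\gamma\in\Gamma$ are
the functors $\Pi\to\cM_\gamma$. We write $\mathbf{F}(Y)$ for the part of
$\widehat{GW}(I_A\times\Pi)$ with degrees in $\Gamma$. By Theorem \ref{thm_base} it is a
$\lambda$-ring, naturally in $Y$.

\begin{lem}\label{lem_rho}
Sending a functor $\Pi\to\cM_\gamma$ to the composite
$Y\to B\Pi\to\cM_\gamma\to\Omega^\infty\bG_\gamma$ defines a natural ring morphism
$\rho:\mathbf{F}(Y)\to\bG(Y)$.
\end{lem}

\begin{proof}
Sums and products are preserved, so the issue is the relation $[V]=[H(L)]$. Schlichting
\cite{Sch1,Sch2} attaches to an exact category with duality $\cE$ a space $\mathcal{GW}(\cE)$,
functorial for exact form functors and their natural isometries. It receives a natural map from the
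groupoid of spaces in $\cE$, which induces $GW(\cE)\simeq\pi_0\mathcal{GW}(\cE)$. If all exact
sequences in $\cE$ split, this map is a group completion, with no hypothesis on $2$
\cite[Thm.~6.6]{Sch2}.

Take $\cE=\cV_n(I_A)$, with the duality of sign $\eps$. This is the category of finitely generated
projective $A^{\otimes n}$-modules, so $\mathcal{GW}(\cE)\simeq\Omega^\infty\bG_\gamma$. Let
$\cE^\Pi=\cV_n(I_A\times\Pi)$. Evaluation at the objects and arrows of $\Pi$ gives a map
\[ B\Pi\times\mathcal{GW}(\cE^\Pi)\to\mathcal{GW}(\cE). \]
At the point of $\mathcal{GW}(\cE^\Pi)$ defined by a space $V$, it restricts to the map
$B\Pi\to\Omega^\infty\bG_\gamma$ of the statement. The homotopy class of that map thus depends only
on the component of the point, that is, on $[V]\in GW(\cE^\Pi)$.
\end{proof}

The following lemma plays the role of a splitting principle.

\begin{lem}\label{lem_flat}
Given finitely many elements of $\bG(Y)$, there are a finite CW-complex $Y'$ and a map $f:Y'\to Y$
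such that $f^*:\bG(Y)\to\bG(Y')$ is injective and sends these elements into the image of $\rho$.
\end{lem}

\begin{proof}
By iteration, it is enough to treat a single homogeneous element $x\in\bG_\gamma(Y)$. For
$W\in\cM_\gamma$, let $\cM_W$ be the full subgroupoid of the orthogonal summands of multiples of
$W$. The groupoid $\cM_\gamma$ is the filtered union of the $\cM_W$. As $Y$ is finite, $x$ factors
through the group completion $\cM_W^{gp}$ of one of them.

Let $T$ be the telescope of the map $-\perp W$ from $\cM_W$ to itself. By the group completion
theorem, in the form of \cite[Thm.~1.1]{RW}, the natural map $T\to\cM_W^{gp}$ has acyclic homotopy
fibres. On the $k$th stage of the telescope this map is $V\mapsto[V]-k[W]$.

Let $\widetilde Y$ be a CW model of the homotopy pullback of $T$ to $Y$. Then $\widetilde Y\to Y$
has acyclic homotopy fibres, so $\Sigma^\infty_+\widetilde Y\to\Sigma^\infty_+Y$ is an equivalence.
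As $Y$ is finite, the inverse equivalence factors through $\Sigma^\infty_+Y'$ for some finite
subcomplex $Y'\subseteq\widetilde Y$. The map $f:Y'\to Y$ thus has a stable section, and $f^*$ is
injective. Finally, $Y'\to T$ factors through a finite stage. So $f^*x=\rho([V]-k[W])$ for some
$k\in\N$ and some local system $V$ on $Y'$.
\end{proof}

\subsection{The $\lambda$-ring structure}

\begin{thm}\label{thm_higher}
Let $(A,\sigma)$ be an Azumaya algebra with involution over an arbitrary commutative ring with
involution. There is a unique structure of graded $\lambda$-ring on $\bG(Y)$, natural in the finite
CW-complex $Y$, for which $\rho$ commutes with the $\lambda^d$.
\end{thm}

\begin{proof}
Fix $\gamma\in\Gamma$ and $N\geq1$. The groupoid $\prod_{d=0}^N\cM_{d\gamma}$ is bimonoidal, for the
componentwise sum and the truncated convolution product. Let $\bG^{[N]}$ be the associated ring
spectrum. Its value on $Y$ is the ring of truncated series
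$\bigoplus_{d\leq N}\bG_{d\gamma}(Y)t^d$.

Since the wedge product is associative, the isometries (\ref{eq_sum}) make
$V\mapsto(\Lambda^dV)_{d\leq N}$ a monoidal functor, from orthogonal sum to convolution. (It is not
symmetric, and we do not need it to be.) We get a morphism of $A_\infty$-monoids from $\cM_\gamma$
to the multiplicative monoid of $\Omega^\infty\bG^{[N]}$. It lands in the invertible components,
because the constant term is $1$. It therefore extends to the group completion
$\Omega^\infty\bG_\gamma$. This gives a natural group morphism
\[ \lambda_t:\bG_\gamma(Y)\to\Big(\bigoplus_{d\leq N}\bG_{d\gamma}(Y)t^d\Big)^\times. \]
We have $\lambda_t\rho=\rho\lambda_t$ on local systems, hence on their differences.

By Lemma \ref{lem_flat}, two natural operations on $\bG(Y)$, in any number of variables, are equal
as soon as they agree on the image of $\rho$ for all $Y$. This shows first that the above morphisms
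are compatible as $N$ varies, with $\lambda^0=1$ and $\lambda^1=\Id$. Summing over $\gamma$, we get
a natural graded pre-$\lambda$-ring structure on $\bG(Y)$, compatible with $\rho$. The same
principle shows that it is unique, and that it satisfies the $\lambda$-ring identities, since they
hold in $\mathbf{F}(Y)$.
\end{proof}

When $\iota=\Id$, the structure descends to $\bG(Y)/(u-1)$, as in the proof of Theorem
\ref{thm_main}.

\begin{coro}
For all $m\geq0$ and $k\geq1$ there are Adams operations
\[ \psi^k:GW_m^\eps(A^{\otimes n},\sigma^{\otimes n})\to GW_m^{\eps^k}(A^{\otimes kn},\sigma^{\otimes kn}). \]
They are ring endomorphisms of $\pi_*\bG$, and $\psi^k\psi^l=\psi^{kl}$.
\end{coro}

\begin{proof}
The group $\pi_m\bG$ is the kernel of the restriction of $\bG(S^m)$ to a point, so it is stable
under the $\psi^k$. Multiplicativity can be checked in $\bG(S^m\times S^{m'})$, into which
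$\pi_{m+m'}\bG$ injects.
\end{proof}

\section{Adams operations over a field}

Let $K$ be a field of characteristic not $2$, and let $(A,\sigma)$ be a central simple $K$-algebra
with an involution of the first kind. The total reduced dimension $\rdim:\GWt\to\Z$ is the rank at
any splitting. It is a morphism of $\lambda$-rings, so $\rdim\circ\,\psi^k=\rdim$.

Let $\eps(\sigma)$ be $1$ if $\sigma$ is orthogonal and $-1$ if it is symplectic. Let $T_\sigma^+$
and $T_\sigma^-$ be the restrictions of $T_\sigma$ to the symmetric and skew-symmetric elements. For
the form $\fdiag{1}_\sigma:(x,y)\mapsto\sigma(x)y$, it is shown in \cite[\S 4]{Gar1} that
\begin{equation}\label{eq_trace}
\fdiag{1}_\sigma^2=T_\sigma,\qquad\lambda^2\fdiag{1}_\sigma=\fdiag{2}T_\sigma^{-\eps(\sigma)}.
\end{equation}
Since $\psi^2(x)=x^2-2\lambda^2(x)$ and $\fdiag{2,2}\simeq\fdiag{1,1}$, we get
$\psi^2\fdiag{1}_\sigma=\eps(\sigma)(T_\sigma^+-T_\sigma^-)$. Every nonzero hermitian form is the
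Morita transfer of $\fdiag{1}_\tau$ for its adjoint involution $\tau$, so this computes $\psi^2$.
The other operations are as follows.

\begin{thm}\label{thm_adams}
For all $x\in\GWt$ and $k\geq1$,
\[ \psi^k(x)=\begin{cases}x&\text{if $k$ is odd,}\\ \psi^2(x)&\text{if }k\equiv2\pmod4,\\
\rdim(x)&\text{if }k\equiv0\pmod4.\end{cases} \]
\end{thm}

\begin{proof}
On $GW(K)$ we have $\psi^k\fdiag{a}=\fdiag{a^k}$, so $\psi^k$ is the identity for odd $k$ and the
rank for even $k$. As $\psi^2$ takes values in $GW(K)$, the last two cases follow from
$\psi^{2l}=\psi^l\psi^2$.

Let $k$ be odd. Elements of $GW^{-1}(K)$ are determined by their rank, so we may assume that
$x\in GW^\eps(A,\sigma)$. Then $\psi^k(x)-x=[h]-[h']$ for two forms of the same dimension, and we
must show that $h\perp\fdiag{-1}h'$ is hyperbolic. We use the theorems of Karpenko and Tignol
\cite[Thm.~1.1 and Appendix]{Kar}: a non-hyperbolic orthogonal (resp.\ symplectic) involution stays
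non-hyperbolic over some field extension over which the algebra is split (resp.\ has index at most
$2$). The operations commute with scalar extension and with Morita equivalence, so two cases are
left.

In the first case, $(A,\sigma)=(K,\Id)$ and $\eps=1$. The group is generated by forms $\ell$ of rank
one. They satisfy $\ell^2=1$ in $\GWt$, so $\psi^k(\ell)=\ell^k=\ell$.

In the second case, $A$ is a quaternion algebra, $\sigma$ is its canonical involution, and $\eps=1$.
The group is generated by the $\fdiag{a}v$, where $a\in K^\times$ and $v=\fdiag{1}_\sigma$. As
$\psi^k$ is multiplicative, it is enough to treat $v$. By (\ref{eq_trace}), we have
$\lambda_t(v)=1+vt+t^2$ and $v^2=\fdiag{2}n_A$, where $n_A$ is the norm form. Now $\fdiag{a}v=v$
whenever $a$ is a nonzero reduced norm. Hence $n_Av=4v$, and $v^3=\fdiag{2}\cdot4v=4v$. Newton's
formulas give $\psi^3(v)=v^3-3v=v$, and
\[ \psi^{k+2}(v)=(v^2-2)\psi^k(v)-\psi^{k-2}(v)\qquad(k\geq3). \]
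By induction, $\psi^k(v)=v$ for all odd $k$.
\end{proof}

This yields a recursion for the alternating powers, whose shape does not depend on the index of $A$.

\begin{coro}
Let $x\in\GWt$ and $m=\rdim(x)$. With the convention $\lambda^d=0$ for $d<0$, we have for all
$d\geq1$
\[ d\,\lambda^d(x)=x\big(\lambda^{d-1}(x)+\lambda^{d-3}(x)\big)-\psi^2(x)\lambda^{d-2}(x)-(m-d+4)\lambda^{d-4}(x). \]
\end{coro}

\begin{proof}
By Theorem \ref{thm_adams},
$(1-t^4)\,t\lambda_t'(x)=\big(xt-\psi^2(x)t^2+xt^3-mt^4\big)\lambda_t(x)$. It remains to compare the
coefficients of $t^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA6} P.~Berthelot, A.~Grothendieck, L.~Illusie, \emph{Th\'eorie des intersections et
th\'eor\`eme de Riemann-Roch} (SGA 6), Lecture Notes in Math.\ 225, Springer, 1971.

\bibitem{Cal} A.~C\u{a}ld\u{a}raru, \emph{Derived categories of twisted sheaves on Calabi-Yau
manifolds}, Ph.D.\ thesis, Cornell University, 2000.

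\bibitem{EM} A.~D.~Elmendorf, M.~A.~Mandell, Rings, modules, and algebras in infinite loop space
theory, \emph{Adv.\ Math.}\ 205 (2006).

\bibitem{FH} J.~Fasel, O.~Haution, The stable Adams operations on Hermitian $K$-theory,
arXiv:2005.08871.

\bibitem{Gar1} N.~Garrel, Lambda-operations for hermitian forms over algebras with involution,
arXiv:2304.02617.

\bibitem{Gar2} N.~Garrel, Mixed Witt rings of algebras with involution, arXiv:1903.07255.

\bibitem{Gar3} N.~Garrel, Witt invariants of quaternionic forms, arXiv:2504.08920.

\bibitem{GGN} D.~Gepner, M.~Groth, T.~Nikolaus, Universality of multiplicative infinite loop space
machines, \emph{Algebr.\ Geom.\ Topol.}\ 15 (2015).

\bibitem{Gre} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math.\ 830,
Springer, 1980.

\bibitem{HKT} T.~Harris, B.~K\"ock, L.~Taelman, Exterior power operations on higher $K$-groups via
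binary complexes, \emph{Ann.\ $K$-Theory} 2 (2017); arXiv:1607.01685.

\bibitem{Hil} H.~L.~Hiller, $\lambda$-rings and algebraic $K$-theory, \emph{J.\ Pure Appl.\ Algebra}
20 (1981).

\bibitem{Kar} N.~A.~Karpenko, Hyperbolicity of orthogonal involutions, with an appendix by
J.-P.~Tignol, \emph{Doc.\ Math.}, Extra Volume Suslin (2010), 371--392.

\bibitem{BOI} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, AMS
Colloquium Publications 44, 1998.

\bibitem{Krat} C.~Kratzer, $\lambda$-structure en $K$-th\'eorie alg\'ebrique, \emph{Comment.\ Math.\
Helv.}\ 55 (1980).

\bibitem{Krau} H.~Krause, Koszul, Ringel and Serre duality for strict polynomial functors,
\emph{Compos.\ Math.}\ 149 (2013).

\bibitem{McG} S.~McGarraghy, Exterior powers of symmetric bilinear forms, \emph{Algebra Colloq.}\ 9
(2002).

\bibitem{RW} O.~Randal-Williams, `Group-completion', local coefficient systems and perfection,
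\emph{Q.\ J.\ Math.}\ 64 (2013).

\bibitem{Sch1} M.~Schlichting, Hermitian $K$-theory of exact categories, \emph{J.\ $K$-Theory} 5
(2010).

\bibitem{Sch2} M.~Schlichting, Higher $K$-theory of forms I. From rings to exact categories,
\emph{J.\ Inst.\ Math.\ Jussieu} 20 (2021).

\bibitem{Ser} J.-P.~Serre, Groupes de Grothendieck des sch\'emas en groupes r\'eductifs
d\'eploy\'es, \emph{Publ.\ Math.\ IH\'ES} 34 (1968).

\bibitem{Tot} B.~Totaro, Divided powers in the Witt ring of symmetric bilinear forms,
arXiv:2209.08634.

\bibitem{Zan} F.~Zanchetta, Unstable operations on $K$-theory for singular schemes, \emph{Adv.\
Math.}\ 384 (2021).

\bibitem{Zib1} M.~Zibrowius, Symmetric representation rings are $\lambda$-rings, \emph{New York J.\
Math.}\ 21 (2015); arXiv:1308.0796.

\bibitem{Zib2} M.~Zibrowius, The $\gamma$-filtration on the Witt ring of a scheme, \emph{Q.\ J.\
Math.}\ 69 (2018); arXiv:1411.3198.

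\end{thebibliography}

\end{document}
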